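\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fun}{\mathtt{fun}}
\newcommand{\vfun}{\mathrm{fun}}
\newcommand{\symd}{\mathbin{\triangle}}

\title{A short proof that interval graphs have bounded functionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The functionality of a graph measures how many vertices are needed to describe the neighbourhood of another vertex.
Dallard, Lozin, Milani\v{c}, \v{S}torgel and Zamaraev proved that interval graphs have functionality at most~$8$.
We give a simpler proof, which also lowers the bound to~$4$.
We include a direct proof of their complementary result that no bound exists for box intersection graphs in~$\mathbb{R}^3$.
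\end{abstract}

\section{Introduction}

Graph functionality was defined by Alecu, Atminas and Lozin~\cite{AAL21}, following its implicit use in~\cite{ACLZ15}.
It is bounded in every class of bounded degeneracy or bounded clique-width.
In~\cite{AAL21} it was also shown to be bounded for permutation graphs and for unit interval graphs, and the case of arbitrary interval graphs was posed as a problem.
Dallard, Lozin, Milani\v{c}, \v{S}torgel and Zamaraev~\cite{DLMSZ24} solved this problem with an upper bound of~$8$.
We know of no other proof of their theorem.
The purpose of this note is to give a simpler one, which yields the bound~$4$.

The proof in~\cite{DLMSZ24} turns the intervals into points of a grid and cuts the grid into stripes and $5\times 5$ blocks.
If two points share a block, it applies a lemma relating Manhattan distance to the symmetric difference of neighbourhoods.
Otherwise, it discards an extreme non-empty block of each stripe and analyses a surviving point.
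Our proof needs no grid, no partition and no distance lemma, and the two cases do not arise.
It rests on one observation: if two intervals have almost the same number of intervals to their left, then one of them can stand in for the left end of the other.
It follows that fewer than half of the intervals lack a stand-in on the left.
The same holds on the right, so some interval has both.

Several ingredients come from earlier work.
As in~\cite{DLMSZ24}, we express a neighbourhood as the intersection of two others, up to a few exceptional vertices.
Finding a vertex by intersecting two majorities is the method used for permutation graphs in~\cite{AAL21}, and it also underlies the final count in~\cite{DLMSZ24}.
That only right endpoints matter when two left endpoints are compared was used for unit interval graphs in~\cite{AAL21}, and the nested sets with which we work are classical in the theory of interval orders~\cite{Fis70}.
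Our contribution is to replace the block decomposition by the above comparison of two intervals.

It is also proved in~\cite{DLMSZ24} that boundedness fails when intervals are replaced by boxes in~$\mathbb{R}^3$.
We add a short proof of this fact.
Here the graphs and the obstruction are those of~\cite{DLMSZ24}; the simplification is only that explicit coordinates replace a recursive construction.

Section~\ref{sec:pre} fixes the terminology.
The main theorem is proved in Section~\ref{sec:R1}, boxes in $\mathbb{R}^3$ are treated independently in Section~\ref{sec:R3}, and Section~\ref{sec:con} contains an extension and a question.
The proofs use no external results.

\section{Preliminaries}
\label{sec:pre}

We consider finite simple graphs with at least one vertex.
We write $N(x)$ for the set of neighbours of a vertex~$x$, and put $N[x]=N(x)\cup\{x\}$ and $[k]=\{1,\ldots,k\}$.
The symmetric difference of sets $X$ and $Y$ is written $X\symd Y$.

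A vertex $x$ of a graph $G$ is a \emph{function of} a set $S\subseteq V(G)\setminus\{x\}$ if, for the vertices $v\notin S\cup\{x\}$, the adjacency of $v$ to $x$ is a fixed Boolean function of the adjacencies of $v$ to the members of~$S$.
The least size of such a set is denoted by $\vfun(x)$.
Taking $S=N(x)$ and the constant function~$0$ shows that $\vfun(x)\le |N(x)|$.
The \emph{functionality} $\fun(G)$ is the least $k$ such that every induced subgraph $H$ of $G$ has a vertex $x$ with $\vfun(x)\le k$, computed in~$H$.

A \emph{box} in $\mathbb{R}^d$ is a product of $d$ closed bounded intervals of positive length.
A \emph{box intersection graph} in $\mathbb{R}^d$ has one box for each vertex, two vertices being adjacent exactly when their boxes meet.
For $d=1$ these are the \emph{interval graphs}.

\section{Functionality of interval graphs is at most 4}
\label{sec:R1}

Fix an interval graph $G$ in which each vertex $x$ is represented by an interval $[\ell(x),r(x)]$, and let
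\[
L(x)=\{v\in V(G)\mid r(v)<\ell(x)\}
\qquad\text{and}\qquad
R(x)=\{v\in V(G)\mid \ell(v)>r(x)\}
\]
be the sets of vertices lying entirely to the left and entirely to the right of~$x$.
Two properties are immediate.
\begin{itemize}
\item[(a)] A vertex $v\ne x$ is non-adjacent to $x$ if and only if $v\in L(x)\cup R(x)$.
\item[(b)] For all vertices $x$ and $y$, one of $L(x),L(y)$ contains the other, and one of $R(x),R(y)$ contains the other.
\end{itemize}
We call a vertex $y\neq x$
\begin{itemize}
\item a \emph{left partner} of $x$ if $|L(x)\symd L(y)|\le 1$ and $R(y)\subseteq R(x)$;
\item a \emph{right partner} of $x$ if $|R(x)\symd R(y)|\le 1$ and $L(y)\subseteq L(x)$.
\end{itemize}
Informally, a left partner starts at about the same place as $x$ and reaches at least as far to the right.

\begin{lemma}\label{lem:partners}
If $x$ has a left partner $y$ and a right partner $z$ (possibly $y=z$), then $\vfun(x)\le 4$.
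\end{lemma}

\begin{proof}
The set $D=(L(x)\symd L(y))\cup(R(x)\symd R(z))$ has at most two elements.
Let $v\notin D\cup\{x,y,z\}$.
Using first the inclusions $R(y)\subseteq R(x)$ and $L(z)\subseteq L(x)$, and then $v\notin D$, we get
\begin{align*}
v\in L(x)\cup R(x)
&\iff v\in L(x)\cup R(y)\cup L(z)\cup R(x)\\
&\iff v\in L(y)\cup R(y)\cup L(z)\cup R(z).
\end{align*}
By~(a), this says that $v$ is adjacent to $x$ exactly when it is adjacent to both $y$ and~$z$.
Hence $x$ is a function of $(D\cup\{y,z\})\setminus\{x\}$.
\end{proof}

\begin{theorem}\label{thm:R1}
Every interval graph $G$ satisfies $\fun(G)\le 4$.
\end{theorem}

\begin{proof}
Induced subgraphs of interval graphs are interval graphs, so we only have to find a vertex $x$ of $G$ with $\vfun(x)\le 4$.
Let $n=|V(G)|$.
Since $\vfun(x)\le|N(x)|$, we may assume that every vertex has at least three neighbours.
By~(a), all the sets $L(x)$ and $R(x)$ then have size at most $n-3$.

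Suppose that $u\neq v$ and that $|L(u)|$ and $|L(v)|$ differ by at most~$1$.
By~(b), we have $|L(u)\symd L(v)|\le 1$, and one of $R(u),R(v)$ contains the other.
So one of $u,v$ is a left partner of the other.

Consequently, if $m$ vertices have no left partner, then the sizes of their sets $L(\cdot)$ are $m$ integers between $0$ and $n-3$, any two of which differ by at least~$2$.
Thus $2(m-1)\le n-3$, and so $m<n/2$.
By symmetry, fewer than $n/2$ vertices have no right partner.
Some vertex therefore has partners of both kinds, and Lemma~\ref{lem:partners} applies to it.
\end{proof}

\section{Boxes in \texorpdfstring{$\mathbb{R}^3$}{R3} give graphs of arbitrarily large functionality}
\label{sec:R3}

The graphs used in~\cite{DLMSZ24} come from a recursive construction of Basit, Chernikov, Starchenko, Tao and Tran~\cite{BCSTT21}; see~\cite{CH23} for its relation to earlier work of Chazelle.
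We describe them in closed form by digit reversal, the device behind the van der Corput point set.
The passage from points and rectangles to boxes in $\mathbb{R}^3$ is standard (see~\cite{TZ21}).
The lower bound follows~\cite{DLMSZ24}, with the exact count used for projective planes in~\cite{DFOPSV23}.

\begin{theorem}\label{thm:R3}
For every integer $k\ge 2$ there is a box intersection graph $G_k$ in $\mathbb{R}^3$ with $\fun(G_k)\ge k$.
\end{theorem}

\begin{proof}
Call the elements of $[k]^k$ \emph{words}.
A \emph{line} is a set of $k$ words obtained by fixing the letters in all positions but one.
There are $t=k^k$ words and $t$ lines $\lambda_1,\ldots,\lambda_t$.
Let $G_k$ be the bipartite graph joining each line to the words it contains.
This graph is $k$-regular.
Two distinct words lie on at most one common line, so any two vertices have at most one common neighbour.

Let $\alpha(w)$ and $\beta(w)$ be the positions of a word $w$ and of its reversal in the lexicographic order of $[k]^k$.
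The words with a given prefix have consecutive values of~$\alpha$, and those with a given suffix have consecutive values of~$\beta$.
Each line $\lambda_j$ is defined by prescribing a prefix and a suffix, possibly empty.
Hence there are intervals $I_j$ and $J_j$ with integer endpoints such that $w\in\lambda_j$ if and only if $\alpha(w)\in I_j$ and $\beta(w)\in J_j$.
It follows that $G_k$ is the intersection graph of the sets
\[
\{\alpha(w)\}\times\{\beta(w)\}\times[1,t]\quad(w\in[k]^k)
\qquad\text{and}\qquad
I_j\times J_j\times\{j\}\quad(j\in[t]).
\]
Extending every factor by $1/3$ at both ends turns these sets into boxes and creates no new intersections.

Now take a vertex $x$ and a set $S$ of at most $k-1$ other vertices.
For each $s\in S$, the set $N[s]$ contains at most one neighbour of~$x$: only $s$ itself if $s$ is adjacent to $x$, and at most one common neighbour otherwise.
So some neighbour $u$ of $x$ lies in none of these sets.
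Moreover, these sets and $N[x]$ together cover at most $k(k+1)<2k^k$ vertices, so they all miss some vertex~$v$.
Both $u$ and $v$ lie outside $S\cup\{x\}$ and have no neighbour in~$S$, but only $u$ is adjacent to~$x$.
Thus $x$ is not a function of~$S$, and $\vfun(x)\ge k$ for every vertex~$x$.
\end{proof}

\section{Conclusion}
\label{sec:con}

The proof of Theorem~\ref{thm:R1} uses the intervals only through properties (a) and~(b).
In particular, it does not need the inequality $\ell(x)\le r(x)$.
The bound~$4$ therefore holds whenever the vertices carry arbitrary real numbers $\ell(x)$ and $r(x)$, and distinct vertices $x,y$ are adjacent exactly when $\ell(x)\le r(y)$ and $\ell(y)\le r(x)$.
These graphs are known as complements of threshold tolerance graphs~\cite{MRT88}, or signed interval graphs.

We have not determined whether the constant is best possible: is there an interval graph of functionality exactly~$4$?

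\end{document}
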